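\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tL}{\tilde{\mathbb{L}}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Stability and the turning point principle for gaseous stars with arbitrary rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axi-symmetric perturbations of rotating stars of the Euler-Poisson system. We prove that the stability criterion of Lin and Wang, with its count of unstable modes and exponential trichotomy, holds without any assumption on the shape, topology or boundary of the star, and that the Rayleigh discriminant may vanish. We then turn to families with a fixed angular momentum distribution, for which the turning point principle was known under slow rotation. For a given pressure law and a generic distribution, we prove this principle at every rotation speed, on the whole set of connected stars with a physical vacuum boundary. Genericity cannot be dropped: we construct a family of rings with a fixed distribution which loses stability while its mass is strictly increasing.
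\end{abstract}

\section{Introduction}

A barotropic gas held together by its own gravity obeys the Euler-Poisson system
\begin{equation}\label{EP}
\rho_t+\nabla\cdot(\rho v)=0,\qquad \rho(v_t+v\cdot\nabla v)+\nabla P(\rho)=\rho\nabla U_\rho,\qquad U_\rho=|x|^{-1}*\rho ,
\end{equation}
for the density $\rho\ge0$ and the velocity $v$ in $\R^3$. We assume that, for some $\gamma_0\in(1,2)$,
\begin{equation}\label{P1}
P\in C^1(0,\infty),\qquad P'>0,\qquad \lim_{s\to0+}s^{1-\gamma_0}P'(s)=K_0>0,
\end{equation}
and we denote the enthalpy by $\Phi'(\rho)=\int_0^\rho P'(s)s^{-1}ds$.

In cylindrical coordinates $(r,\theta,z)$, a \emph{rotating star} is a steady state $(\rho_0(r,z),r\omega_0(r)\mathbf e_\theta)$ of the following kind. The density $\rho_0\not\equiv0$ is continuous and compactly supported. Let $\Omega=\{\rho_0>0\}$, and let $I$ be the set of radii $r$ of points of $\Omega$. Then $\omega_0\in C^1(I\setminus\{0\})$, the functions $\omega_0$ and $r\omega_0'$ are bounded, and
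\begin{equation}\label{steady}
\nabla\big(\Phi'(\rho_0)-U_{\rho_0}\big)=r\omega_0^2\,\mathbf e_r\quad\text{in }\Omega .
\end{equation}
Such states have been constructed by perturbation, minimization and global continuation; see for instance \cite{Lich,AB,SW}. The last two methods reach rapid rotation, but they give little information on $\partial\Omega$.

For non-rotating stars, Lin and Zeng \cite{LZ} proved the turning point principle (TPP): along the family of equilibria, stability changes only at extrema of the total mass. For rotating stars, Lin and Wang \cite[Theorem 1.1]{LW} expressed the number of axi-symmetric unstable modes as the Morse index of a quadratic form in the density alone. They assume that $\gamma_0>6/5$, that the Rayleigh discriminant
\[
\Upsilon(r)=r^{-3}\p_r(r^4\omega_0^2)
\]
is strictly positive from the axis to the equator, that $\rho_0\approx\operatorname{dist}(\cdot,\p\Omega)^{1/(\gamma_0-1)}$ near $\p\Omega$, and that $\p\Omega$ is $C^2$ with positive curvature at the equator. They deduced TPP for \emph{slowly} rotating stars with a fixed angular momentum distribution \cite[Theorem 3.5]{LW}. On heuristic grounds, Bisnovatyi-Kogan and Blinnikov \cite{BB} had proposed this principle for arbitrary rotation. This leaves two questions: 1) Is the criterion valid for every rotating star? 2) Does TPP survive rapid rotation?

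We begin with the first. All functions below are axi-symmetric. Put $q=1/\Phi''(\rho_0)$ in $\Omega$ and $q=0$ elsewhere. The linearization of \eqref{EP}, for the density $\sigma$, the azimuthal velocity $v_\theta$ and the meridional velocity $v=v_r\mathbf e_r+v_z\mathbf e_z$, is
\begin{equation}\label{lin}
\p_t\sigma=-\nabla\cdot(\rho_0v),\qquad \p_tv_\theta=-(2\omega_0+r\omega_0')v_r,\qquad \p_tv=-\nabla L\sigma+2\omega_0v_\theta\mathbf e_r,
\end{equation}
where $L\sigma=\sigma/q-U_\sigma$. As in \cite{LW}, the phase space is $\mathbf X=X_1\times X_2\times Y$, with $X_1=L^2(\Omega,q^{-1}dx)$, $X_2=L^2(\Omega,\rho_0dx)$ and $Y=X_2^2$. Let $m_\sigma(r)$ be the integral of $\sigma$ over the solid cylinder of radius $r$, and $m_0=m_{\rho_0}$. Let $\M$ be the space of $\sigma\in X_1$ with zero integral over each component of $\Omega$. When $\Upsilon\ge0$, the form of \cite{LW} reads
\begin{equation}\label{K}
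\K(\sigma)=\langle L\sigma,\sigma\rangle+\int_I\Upsilon(r)\frac{m_\sigma(r)^2}{m_0'(r)}\,dr,\qquad\sigma\in\M .
\end{equation}
We allow it to take the value $+\infty$, and write $n^-$ for the largest dimension of a subspace on which a form is negative definite. By Lemma \ref{sym} below, every rotating star has a horizontal plane of symmetry. We take it to be $z=0$, and denote by $\M_{ev}$ the even functions in $\M$.

\begin{theorem}\label{T1}
Assume \eqref{P1}. For every rotating star, \eqref{lin} generates a $C^0$ group $S(t)$ on $\mathbf X$.

i) If $\Upsilon\ge0$ on $I$, then $\mathbf X=E^u\oplus E^c\oplus E^s$ with closed invariant subspaces. The spaces $E^u$ and $E^s$ are spanned by eigenvectors of the generator with positive and negative eigenvalues respectively, and
\[
n^u:=\dim E^u=\dim E^s=n^-(\K|_{\M})=n^-(\K|_{\M_{ev}})<\infty .
\]
Moreover, $\|S(t)|_{E^c}\|\le C(1+t^2)$ for all $t\in\R$.

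ii) If $\Upsilon(r_0)<0$ for some $r_0\in I\setminus\{0\}$, then \eqref{lin} has exponentially growing solutions.
\end{theorem}

We call a star \emph{stable} if no solution of \eqref{lin} grows exponentially.

\begin{corollary}
A rotating star is stable if and only if $\Upsilon\ge0$ on $I$ and $\K\ge0$ on $\M_{ev}$.
\end{corollary}

Theorem \ref{T1} covers tori, systems of several bodies, stars with a cusp at the equator, and rotation laws for which $\Upsilon$ vanishes on an arbitrary closed set. (Isolated zeros are discussed, in a different weighted space, in \cite[Remark 2.2]{LW}.) Part ii) is the instability assertion of \cite[Theorem 1.2]{LW} without its boundary assumption.

For the second question we need one more derivative of the pressure:
\begin{equation}\label{P2}
P\in C^2(0,\infty),\qquad \lim_{s\to0+}s^{2-\gamma_0}P''(s)=(\gamma_0-1)K_0 .
\end{equation}
Polytropes and white dwarfs satisfy this. Fix $k,l\in\R$. A star of total mass $M$ has the \emph{angular momentum distribution} $j$ if
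\begin{equation}\label{law}
r^2\omega_0(r)=M^k\,j\big(m_0(r)/M^l\big).
\end{equation}
The three conventions in use are $(k,l)=(0,0)$ \cite{AB,LS}, $(0,1)$ \cite{OM} and $(-1,1)$ \cite{BB}. We take $j$ in the Baire space
\[
\mathcal J=\{j\in C^2[0,\infty):\ j(0)=0,\ j'>0\},
\]
with the topology of $C^2$ convergence on compact sets. A star is \emph{regular} if $\Omega$ is connected and $|\nabla\Phi'(\rho_0)|$ is bounded away from zero near $\p\Omega$. This is the physical vacuum condition, and tori are allowed. Let $\mathcal S_j$ be the set of all regular stars satisfying \eqref{law}. The distance of two stars is the uniform distance of their densities plus the Hausdorff distance of their supports.

Put $J(m,M)=M^{2k}j(m/M^l)^2$ and $G(m,M)=\int_0^mJ(m',M)\,dm'$. For a star in $\mathcal S_j$ there is a constant $c$ such that
\begin{equation}\label{bern}
\Phi'(\rho_0)=U_{\rho_0}-W-c\ \text{ in }\Omega,\qquad W(r)=\int_r^\infty\frac{J(m_0(r'),M)}{r'^3}\,dr' .
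\end{equation}
We define
\begin{equation}\label{beta}
\beta=c-\int_0^\infty\frac{G_M(m_0(r),M)}{r^3}\,dr .
\end{equation}
If $k=l=0$ then $\beta=c$. For a non-rotating star, $\beta$ is the ratio of mass to radius.

\begin{theorem}\label{T2}
Assume \eqref{P1} and \eqref{P2}, and fix $k,l$. There is a residual, hence dense, set of $j\in\mathcal J$ for which the following holds.

i) $\mathcal S_j$ is a one-dimensional manifold, of class $C^2$ in the coordinates of Section \ref{coord}.

ii) Along any arc of $\mathcal S_j$ with a regular parameter $s$, we have $(\dot M,\dot\beta)\ne(0,0)$. If $\vartheta(s)$ is a continuous argument of $\dot M+i\dot\beta$, then
\begin{equation}\label{wind}
n^u(s)-\left\lceil\frac{\vartheta(s)}{\pi}-\frac12\right\rceil\quad\text{is constant.}
\end{equation}
\end{theorem}

Thus $n^u$ can change only where $\dot M=0$. Across an isolated critical point of $M$, it increases by one if $\dot M\dot\beta$ passes from positive to negative, and it decreases by one in the opposite case. If $M$ has no extremum there, $n^u$ is the same on both sides. No smallness of the rotation or of the density is required. One would like to have this for every $j$, but that statement is false.

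\begin{theorem}\label{T3}
Let $k=l=0$. There exist a pressure law $P\in C^\infty(0,\infty)$ with $P'>0$ and $P(\rho)=\frac25\rho^{5/3}$ for small $\rho$, a smooth $j\in\mathcal J$, and a $C^1$ arc of toroidal stars in $\mathcal S_j$ along which $\dot M>0$, such that the first star of the arc is stable and the last one is unstable.
\end{theorem}

We do not know whether exceptional distributions also exist when $l=1$, or among stars with the topology of a ball. Perturbations without axial symmetry are not considered here.

We now describe the proofs. The Hamiltonian formulation in \cite{LW} divides by $\Upsilon$, and the geometric assumptions there are used to bound \eqref{K} through Hardy's inequality. We work instead with the classical second order equation for the displacement, which \cite{LW} uses in the Rayleigh unstable case, and we replace Hardy's inequality by a duality argument.

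The exchange of stability at a fold goes back to Poincar\'e \cite{Poin}; see also Katz \cite{Katz} and Maddocks \cite{Mad}. The difficulty in Theorem \ref{T2} is to exclude all other singularities by varying $j$ alone. The Sard-Smale theorem does not suffice, because a neutral mode which moves mass only vertically does not feel a change of $j$. An analysis at the equator shows that such modes are a phenomenon of infinite codimension. We then conclude in the manner of Henry's transversality theorem \cite[Chapter 5]{Henry}.

Theorem \ref{T3} uses the thin ring limit, whose formal expansion is due to Ostriker \cite{Ost} in the compressible case. An incompressible precedent for a loss of axi-symmetric stability at a bifurcation point is the ring mode of the Maclaurin spheroids found by Bardeen \cite{Bar}.

Among recent works, Wang \cite{W1} applied the criterion of \cite{LW} to slow rigid rotation near $\gamma_0=4/3$. In \cite{W2} he showed that positivity of \eqref{K} modulo translations, together with an inequality in the vacuum, implies conditional nonlinear stability; there too the form is allowed to be unbounded. Cheng, Lin and Wang \cite{CLW} studied TPP for rigidly rotating viscous stars.

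Section 2 contains the proof of Theorem \ref{T1}, Section 3 that of Theorem \ref{T2}, and Section 4 that of Theorem \ref{T3}. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$.

\section{Stability criterion for general rotating stars}

\subsection{Structure of the equilibria}

Let $f$ be the inverse of $\Phi'$, extended by zero to $(-\infty,0]$, and let $n=1/(\gamma_0-1)>1$. Then $f$ is $C^1$, with $f(u)\approx u^n$ and $f'(u)\approx u^{n-1}$ for small $u>0$. Put $u=\Phi'(\rho_0)$ and $U=U_{\rho_0}$. By \eqref{steady}, $\nabla u$ is bounded in $\Omega$. Hence $u$ is Lipschitz on $\R^3$, $\rho_0=f(u)\in C^1$, $U\in C^2$, and $q=f'(u)$ is bounded. Also
\begin{equation}\label{Du}
\Delta u=-4\pi\rho_0+\Upsilon-2\omega_0^2\in L^\infty(\Omega),\qquad \p_z\rho_0=q\,U_z .
\end{equation}
The next lemma is Lichtenstein's symmetry theorem \cite{Lich,Lind}. We include a proof, since we assume nothing on $\Omega$.

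\begin{lemma}\label{sym}
If the center of mass lies in $z=0$, then $\rho_0$ is even in $z$ and nonincreasing in $|z|$. Moreover, $U_z<0$ for $z>0$ and $U_{zz}<0$ for $z=0$.
\end{lemma}

\begin{proof}
Let $x^\lambda$ be the reflection of $x$ in the plane $z=\lambda$. Call $\lambda$ good if $\rho_0(x^\lambda)\ge\rho_0(x)$ whenever $z>\lambda$. We have
\[
U(x^\lambda)-U(x)=\int_{y_3>\lambda}\Big(\frac1{|x-y|}-\frac1{|x-y^\lambda|}\Big)\big(\rho_0(y^\lambda)-\rho_0(y)\big)\,dy .
\]
No plane $z=\lambda>0$ is a plane of symmetry. So, for good $\lambda>0$, the quotient $(U(x^\lambda)-U(x))/(z-\lambda)$ is positive for $z\ge\lambda$. Here it is extended continuously by $-2U_z$ to $z=\lambda$.

Let $\lambda_0\ge0$ be minimal such that all $\lambda\ge\lambda_0$ are good, and suppose $\lambda_0>0$. By compactness, the quotient stays positive for $x\in\bar\Omega$ and $z\ge\lambda\ge\lambda_0-\ep$, with some $\ep>0$. For such $\lambda$ and $x\in\Omega$, it follows that $U\ge U(x)$ on the segment from $x$ to $x^\lambda$. Now $u-U$ is constant on vertical segments in $\Omega$, and $u=0$ on $\p\Omega$. Hence the segment cannot leave $\Omega$, and $u(x^\lambda)\ge u(x)$. Thus $\lambda$ is good, a contradiction.

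So all $\lambda\ge0$ are good. This gives the monotonicity and the sign of $U_z$, and it gives evenness because the center of mass lies in $z=0$. Finally, $-U_z$ is positive and superharmonic in $z>0$ and vanishes on $z=0$, so Hopf's lemma applies.
\end{proof}

Consequently $\Omega=\{r\in I,\ |z|<H(r)\}$ for some $H>0$, and the components of $\Omega$ correspond to those of $I$. In particular, $m_\sigma=0$ outside $I$ for $\sigma\in\M$.

\begin{lemma}\label{odd}
We have $n^-(L)<\infty$, and $\langle L\sigma,\sigma\rangle\ge0$ if $\sigma\in X_1$ is odd in $z$.
\end{lemma}

\begin{proof}
With $\sigma=\sqrt q\,\phi$, the form corresponds to $1-T$ on $L^2(\Omega)$, where $T\phi=\sqrt q\,U_{\sqrt q\phi}$ is compact. On odd functions, $T$ is an integral operator on $\Omega\cap\{z>0\}$ with a positive symmetric kernel. By \eqref{Du} it fixes the positive function $-\sqrt q\,U_z$. By Schur's test its norm on odd functions is at most one.
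\end{proof}

\subsection{The linearized flow}

Let $Dv=-\nabla\cdot(\rho_0v)$ in the sense of distributions in $\Omega$, with domain $Z=\{v\in Y:Dv\in X_1\}$. This operator is closed and densely defined, and we give $Z$ the graph norm. The next lemma shows that no boundary condition is needed, however rough $\p\Omega$ is.

\begin{lemma}\label{green}
If $v\in Z$, $h\in L^2(\Omega,q\,dx)$ and $\nabla h\in Y$, then $\int h\,Dv\,dx=\int\rho_0v\cdot\nabla h\,dx$.
\end{lemma}

\begin{proof}
The identity holds if $h$ has compact support in $\Omega$. By truncation we may assume that $h$ is bounded. Let $\chi_\ep=\min\{(2u/\ep-1)_+,1\}$, which has compact support in $\Omega$. By \eqref{Du},
\[
\int|\nabla\chi_\ep|^2dx=\frac2\ep\int\nabla u\cdot\nabla\chi_\ep\,dx=-\frac2\ep\int\chi_\ep\Delta u\,dx\lesssim\ep^{-1}.
\]
Hence $\int\rho_0|\nabla\chi_\ep|^2dx\lesssim\ep^{n-1}\to0$. Apply the identity to $\chi_\ep h$ and let $\ep\to0$.
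\end{proof}

Thus $D^*\sigma=\nabla(\sigma/q)$ on its maximal domain. The generator of \eqref{lin} is a bounded perturbation of the skew-adjoint operator $(\sigma,v_\theta,v)\mapsto(Dv,0,-D^*\sigma)$, so it generates a $C^0$ group. Define
\[
Q(\xi)=\langle LD\xi,D\xi\rangle+\int\rho_0\Upsilon\xi_r^2\,dx,\qquad\xi\in Z .
\]
For $\sigma=D\xi$, Lemma \ref{green} gives $\frac1{4\pi}\|\nabla U_\sigma\|_{L^2}^2=\int\sigma U_\sigma\,dx\lesssim\|\xi\|_Y\|\nabla U_\sigma\|_{L^2}$. Therefore $Q(\xi)=\|D\xi\|_{X_1}^2+O(\|\xi\|_Y^2)$. So $Q$ is the form of a self-adjoint operator $\tL$ on $Y$ which is bounded below and has form domain $Z$.

Write $p=(\sigma,v_\theta)\in X:=X_1\times X_2$. Define bounded operators $\mathcal B:Z\to X$ and $\mathcal C:X\to Z^*$ by
\[
\mathcal B\xi=\big(D\xi,-(2\omega_0+r\omega_0')\xi_r\big),\qquad
\langle\mathcal Cp,\xi\rangle=-\langle L\sigma,D\xi\rangle+\int2\rho_0\omega_0v_\theta\xi_r\,dx .
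\]
Then \eqref{lin} reads $\p_tp=\mathcal Bv$, $\p_tv=\mathcal Cp$. Since $\Upsilon=2\omega_0(2\omega_0+r\omega_0')$, we have $\mathcal C\mathcal B=-\tL$. The displacement $\xi(t)=\int_0^tv\,dt'$ therefore solves $\xi''+\tL\xi=\mathcal Cp(0)$, and
\begin{equation}\label{sol}
p(t)=p(0)+\mathcal B\xi(t),\quad v=\xi',\quad
\xi(t)=\frac{\sin(t\tL^{1/2})}{\tL^{1/2}}\,v(0)+\frac{1-\cos(t\tL^{1/2})}{\tL}\,\mathcal Cp(0).
\end{equation}
This holds first for data in the domain of the generator, and then on $\mathbf X$ by continuity.

\subsection{The index formula}

\begin{lemma}\label{index}
If $\Upsilon\ge0$, then $n^-(Q)=n^-(\K|_\M)=n^-(\K|_{\M_{ev}})<\infty$.
\end{lemma}

\begin{proof}
Let $\xi\in Z$ and $\sigma=D\xi$. Lemma \ref{green}, with $h$ the indicator function of a component, gives $\sigma\in\M$. With $h=h(r)$ it gives $m_\sigma=-2\pi r\int\rho_0\xi_r\,dz$. By the Cauchy-Schwarz inequality, $m_\sigma^2\le m_0'\cdot2\pi r\int\rho_0\xi_r^2\,dz$. Hence $Q(\xi)\ge\K(D\xi)$ and $n^-(Q)\le n^-(\K|_\M)\le n^-(L)$.

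For the converse, let $\sigma\in\M$ with $\K(\sigma)<\infty$, and set $\xi^\sigma=-m_\sigma/m_0'$. The last term of \eqref{K} equals $\int\rho_0\Upsilon(\xi^\sigma)^2dx$. We claim that $(\sigma,\xi^\sigma)$ lies in the closure of $\{(D\xi,\xi_r):\xi\in Z\}$ in $X_1\times L^2(\rho_0\Upsilon dx)$.

Let $(qh,g)$ be orthogonal to this set. Testing with compactly supported $\xi$ gives $\nabla h=-\Upsilon g\,\mathbf e_r$ in $\Omega$. The vertical sections of $\Omega$ are intervals, so $h=h(r)$, and $h$ is locally absolutely continuous on $I\setminus\{0\}$. The inner product of $(qh,g)$ and $(\sigma,\xi^\sigma)$ is
\[
\int h\sigma\,dx+\int\rho_0\Upsilon g\,\xi^\sigma dx=\int_I(hm_\sigma'+h'm_\sigma)\,dr ,
\]
and both terms on the right are absolutely integrable. If $h$ is replaced by its truncation at the levels $\pm T$, the right side is zero, because $m_\sigma$ vanishes at the ends of each component of $I\setminus\{0\}$. Letting $T\to\infty$ proves the claim.

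Now let $\sigma_1,\dots,\sigma_d$ be a basis of a subspace on which $\K$ is negative definite. By the claim, there are $\xi_1,\dots,\xi_d\in Z$ whose Gram matrix for $Q$ is as close as we wish to that of the $\sigma_i$ for $\K$. Hence $n^-(Q)\ge d$.

Finally, if $\sigma=\sigma_{ev}+\sigma_{od}$, then $m_{\sigma_{od}}=0$. Lemma \ref{odd} gives $\K(\sigma)=\K(\sigma_{ev})+\langle L\sigma_{od},\sigma_{od}\rangle\ge\K(\sigma_{ev})$, so the indices on $\M$ and $\M_{ev}$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
i) By Lemma \ref{index}, the spectral projection $\Pi$ of $\tL$ for $(-\infty,0)$ has finite rank $n^-(\K|_\M)$. Its range has a basis with $\tL\xi_i=-\lambda_i^2\xi_i$ and $\lambda_i>0$. Set
\[
E^{u,s}=\operatorname{span}\{(\mathcal B\xi_i,\pm\lambda_i\xi_i)\},\qquad E^c=\{(p,v):\ \Pi\mathcal Cp=0,\ \Pi v=0\}.
\]
By \eqref{sol}, $(\mathcal B\xi_i,\pm\lambda_i\xi_i)$ is an eigenvector with eigenvalue $\pm\lambda_i$, and $E^c$ is invariant. The bounded map $(p,v)\mapsto(\Pi\mathcal Cp,\Pi v)$ sends these eigenvectors to the basis $(\lambda_i^2\xi_i,\pm\lambda_i\xi_i)$ of its range. This gives the decomposition. For data in $E^c$, only the spectrum in $[0,\infty)$ enters \eqref{sol}. For $\lambda\ge0$,
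\[
(1+\lambda)^{1/2}\frac{|\sin t\sqrt\lambda|}{\sqrt\lambda}\lesssim1+|t|,\qquad(1+\lambda)\frac{1-\cos t\sqrt\lambda}{\lambda}\lesssim1+t^2 .
\]
Hence $\|\xi(t)\|_Z+\|\xi'(t)\|_Y\lesssim(1+t^2)\|(p,v)(0)\|_{\mathbf X}$, which is the bound on $E^c$.

ii) Take $\rho_0\xi=r^{-1}(\chi_z\mathbf e_r-\chi_r\mathbf e_z)$, with $\chi\ne0$ smooth and compactly supported in $\Omega\cap\{r>0,\Upsilon<0\}$. Then $D\xi=0$ and $Q(\xi)<0$, so $\tL$ has negative spectrum. For $p(0)=0$ and $v(0)=\xi$, the velocity $v(t)=\cos(t\tL^{1/2})\xi$ grows exponentially.
\end{proof}

\section{TPP at arbitrary rotation speed}

In this section we assume \eqref{P2}. Since $f'=\rho/P'(\rho)$ at $\rho=f(u)$, there is $C_0>0$ such that, as $u\to0+$,
\begin{equation}\label{fasym}
u^{1-n}f'(u)\to C_0,\qquad u^{2-n}f''(u)\to(n-1)C_0 .
\end{equation}
We put $f''=0$ on $(-\infty,0]$. All functions are even in $z$.

\subsection{Local coordinates}\label{coord}

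Fix a star $\rho_*\in\mathcal S_{j_*}$, with support $\bar\Omega_*$ and mass $M_*$. From now on $u$ denotes the right side of \eqref{bern}, which is a $C^1$ function on $\R^3$. By regularity, $\nabla u_*\ne0$ on $\p\Omega_*$. So there is a smooth bounded neighborhood $N$ of $\bar\Omega_*$, axi-symmetric and even, such that $u_*<0$ on $\bar N\setminus\bar\Omega_*$.

Let $\mathcal U$ be the space of axi-symmetric even functions in $C^1(\bar N)$. Let $\mathcal P=\{j\in C^2[0,T]:j(0)=0\}$, where $T>M_*^{1-l}$. For $\rho=f(u)\mathbf 1_N$ define
\[
F(u,c,M,j)=\Big(u-U_\rho+\int_r^\infty\frac{J(m_\rho(r'),M)}{r'^3}dr'+c,\ \int\rho\,dx-M\Big)\in\mathcal U\times\R .
\]
If $u$ is close to $u_*$, then $0$ is a regular value of $u$ and $\{u>0\}$ is connected. So the zeros of $F$ near $(u_*,c_*,M_*,j_*)$ are regular stars. Conversely, let $\rho\in\mathcal S_j$ with $(\rho,j)$ close to $(\rho_*,j_*)$. Then $u$ is close to $u_*$ in $\mathcal U$, and $\{\rho>0\}$ is a component of $\{u>0\}\cap N$, hence all of it. Thus $(u,c,M,j)$ is a zero of $F$. These are our local coordinates; different choices of $N$ are related by restriction.

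\begin{lemma}\label{smooth}
The map $F$ is $C^2$ near $(u_*,c_*,M_*,j_*)$. If $I_0$ is a compact interval in the interior of $I$, then
\[
(u,\psi)\mapsto U_{f'(u)\psi}\in C^1(\bar N),\qquad(u,\psi)\mapsto\int f'(u)\psi\,dz\in C(I_0)
\]
are $C^1$ maps for $u$ near $u_*$ and $\psi\in C(\bar N)$. The derivatives are the formal ones.
\end{lemma}

\begin{proof}
Consider the two displayed maps together with $u\mapsto U_{f(u)}\in C^1(\bar N)$ and $u\mapsto g:=r^{-2}m_{f(u)}\in C[0,R']$, for a large $R'$. They have the required smoothness if $f$ is replaced by $f_\ep(u)=f(u)\chi(u/\ep)$, where $\chi$ is smooth, $\chi=0$ below $\frac12$ and $\chi=1$ above $1$. For $i\le2$ we have $|(f-f_\ep)^{(i)}(u)|\lesssim u^{n-i}\mathbf 1_{0<u<\ep}$.

For small $t$, the set $A_t=\{0<u<t\}$ is covered by a fixed number of layers of thickness $O(t)$ around uniformly Lipschitz graphs. Near the axis and over $I_0$ these are graphs over the plane $z=0$, since $u_z\ne0$ on that part of the boundary. Hence, uniformly for $u$ near $u_*$,
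\[
\int_{A_t}\frac{dy}{|x-y|^2}\lesssim t|\log t|,\qquad|A_t\cap\{r<r'\}|\lesssim t\,r'^2,\qquad|\{z:(r,z)\in A_t\}|\lesssim t\quad(r\in I_0).
\]
Sum over dyadic $t\le\ep$. The four maps and the relevant derivatives then converge locally uniformly as $\ep\to0$, with error $O(\ep^{n-1}|\log\ep|)$.

It remains to treat the centrifugal term. Its $r$-derivative is $-r\omega^2$, where $\omega=M^kr^{-2}j(r^2g/M^l)$. The map $(j,g)\mapsto r^{-2}j(r^2g)$ is $C^2$ from $\mathcal P\times C[0,R']$ to $C[0,R']$. Indeed, it is linear in $j$, and its derivatives in $g$ are $j'(r^2g)$ and $r^2j''(r^2g)$. (We extend $j$ to negative arguments by its Taylor polynomial.)
\end{proof}

At a zero of $F$, with density $\rho_0$, define
\[
K\sigma=L\sigma+\int_r^\infty\frac{J_m(m_0,M)\,m_\sigma}{r'^3}dr',\qquad w=\int_r^\infty\frac{J_M(m_0,M)}{r'^3}dr' .
\]
We have $|J_m(m_0,M)|\lesssim r^2$ and $|m_\sigma|\lesssim r\|\sigma\|_{X_1}$. So $K$ defines a bounded symmetric form on $X_1$, which is a compact perturbation of the inner product. Since $\Upsilon=J_mm_0'/r^3$, we have $\langle K\sigma,\sigma\rangle=\K(\sigma)$ on $\M$. By Theorem \ref{T1}, $n^u=n^-(K|_{\M_{ev}})$.

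A \emph{neutral mode} is a function $\sigma\in\M_{ev}$ such that $K\sigma+\kappa=0$ in $\Omega$ for some constant $\kappa$. In $\Omega$,
\[
F_{(u,c)}(h,\delta c)=\Big(K(qh)+\delta c,\ \int qh\,dx\Big),\qquad F_M=(w,-1).
\]
The operator $F_{(u,c)}$ is the identity plus a compact operator on $\mathcal U\times\R$. For a neutral mode, the equation shows that $\sigma/q$ is bounded, and then that it extends to an element of $\mathcal U$. It follows that $(h,\delta c)\mapsto qh$ is an isomorphism from $\ker F_{(u,c)}$ onto the space of neutral modes. By the symmetry of $K$, the functionals
\[
\ell_\sigma(g,t)=\int\sigma g\,dx+\kappa t\qquad(\sigma\text{ a neutral mode})
\]
vanish on the range of $F_{(u,c)}$. Since the index is zero, they form its whole annihilator.

\subsection{Nonsingular stars}

\begin{definition}
A regular star is \emph{nonsingular} if $F_{(u,c,M)}$ is onto. Equivalently, $\int w\sigma\,dx\ne\kappa$ for every nonzero neutral mode.
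\end{definition}

\begin{proposition}\label{local}
For every $j\in\mathcal J$, the set $\mathcal S_j$ is a $C^2$ curve near each nonsingular star. Assertion ii) of Theorem \ref{T2} holds on every arc of nonsingular stars.
\end{proposition}

\begin{proof}
The operator $F_{(u,c,M)}$ is onto and has index one, so the implicit function theorem gives the curve. Along it, $\dot\rho=q\dot u$ satisfies
\begin{equation}\label{tangent}
K\dot\rho+\dot Mw+\dot c=0,\qquad\int\dot\rho\,dx=\dot M,\qquad\dot\beta=\dot c-\int w\dot\rho\,dx-\dot M\int_0^\infty\frac{G_{MM}}{r^3}dr .
\end{equation}
The kernel of $F_{(u,c,M)}$ is the tangent line. Hence nonzero neutral modes exist exactly when $\dot M=0$. In that case they are the multiples of $\dot\rho$, whose constant is $\kappa=\dot c$. Then $\dot\beta=\kappa-\int w\dot\rho\,dx\ne0$.

Write $\sigma=\sqrt q\,\phi$ with $\phi\in L^2(N)$. The form of $K$ on $\M_{ev}$ becomes an operator ``identity plus compact'' on the orthogonal complement of $\sqrt q$, and it depends on $s$ continuously in norm. So $n^u$ is locally constant where $\dot M\ne0$.

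Let $\dot M(s_0)=0$. For $s$ near $s_0$ there is exactly one small eigenvalue $e(s)$, and the others stay away from zero. Its eigenfunction $\sigma_s\in\M_{ev}$ can be chosen continuous in $s$, with $\sigma_{s_0}=\dot\rho(s_0)$. It satisfies $K\sigma_s+\kappa_s=e(s)\sigma_s/q$. Pairing with $\dot\rho$ and using \eqref{tangent}, we get
\[
e(s)\int\frac{\sigma_s\dot\rho}{q}\,dx=\dot M(s)\Big(\kappa_s-\int w\sigma_s\,dx\Big)=\dot M(s)\big(\dot\beta(s_0)+o(1)\big).
\]
Thus $e(s)$ has the sign of $\dot M\dot\beta$. Near $s_0$, therefore, $n^u(s)=n^u(s_0)+1$ if $\dot M\dot\beta<0$, and $n^u(s)=n^u(s_0)$ otherwise. The function $\lceil\vartheta/\pi-\frac12\rceil$ behaves in the same way near $\vartheta\in\frac\pi2+\pi\mathbb Z$ and is locally constant elsewhere. This proves \eqref{wind}.
\end{proof}

\subsection{Vertical neutral modes}

Suppose that the full derivative of $F$, including the variable $j$, is not onto. Then there is a neutral mode $\sigma\ne0$ with $\kappa=\int w\sigma\,dx$ and
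\[
\ell_\sigma(F_j\delta j)=2M^{2k}\int_0^\infty(j\,\delta j)\big(m_0(r)/M^l\big)\frac{m_\sigma(r)}{r^3}\,dr=0\qquad\text{for all }\delta j\in\mathcal P .
\]
Since $j>0$ away from $0$ and $m_0'>0$ on $I\setminus\{0\}$, this forces $m_\sigma\equiv0$. As $w$ depends only on $r$, we get $\kappa=0$ and $L\sigma=0$. Thus $\psi=U_\sigma\ne0$ satisfies
\begin{equation}\label{vert}
\psi=U_{f'(u)\psi},\qquad\int f'(u)\psi\,dz=0\quad\text{for all }r .
\end{equation}
Here and below, the integrals are taken over $\Omega$.

\begin{lemma}\label{edge}
Let $R=\sup I$. If $\psi\not\equiv0$ is even and satisfies \eqref{vert}, then $\Theta(r):=\int f''(u)\psi\,dz\ne0$ for all $r<R$ close to $R$.
\end{lemma}

\begin{proof}
At $(R,0)$ we have $u_r<0$ by regularity, and $b:=-\frac12U_{zz}>0$ by Lemma \ref{sym}. Put $x=R-r$, and let $H=H(r)$ be the half-height of $\Omega$. Integrating $u_z=U_z$, we find, as $x\to0+$ and uniformly in $|t|\le1$,
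\begin{equation}\label{parab}
u(r,Ht)=(b+o(1))H^2(1-t^2),\qquad x=(b'+o(1))H^2,\quad b'>0 .
\end{equation}
In particular $\psi(R,0)=0$, by \eqref{vert}.

Let $y=(x,z)$ and $v=\sqrt r\,\psi$. Then $\Delta_yv=-(4\pi q+\frac1{4r^2})v$, so $|\Delta_yv|\lesssim|v|$ near $y=0$. If $v=O(|y|^d)$ with an integer $d\ge1$, then
\[
v=p_d+p_{d+1}+O(|y|^{d+3/2}),
\]
with harmonic polynomials $p_i$ which are homogeneous of degree $i$. To see this, form the logarithmic potential of $\Delta_yv$ after removing from the kernel its Taylor polynomial of degree $d+1$ at $y=0$. This potential is $O(|y|^{d+2}|\log|y||)$, and it differs from $v$ by a harmonic function. If $p_d=0$, we may replace $d$ by $d+1$. By the strong unique continuation theorem \cite{Car,HW}, a nonzero solution of $|\Delta v|\le C|v|$ in a planar domain cannot vanish to infinite order. So we may assume $p_d\ne0$.

By evenness, $p_i$ is a multiple of $\operatorname{Re}(x+\mathrm iz)^i$. Write $d=2p$ or $d=2p-1$. For $|z|\le H$ and $x\approx H^2$, the polynomials of degrees $2p$, $2p-1$ and $2p+1$ equal $\pm z^{2p}$, $\pm(2p-1)xz^{2p-2}$ and $0$ respectively, up to $O(H^{2p+2})$. In both cases we obtain
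\[
\psi(r,Ht)=H^{2p}\big(t^{2p-2}(a_1t^2+a_2)+o(1)\big),\qquad(a_1,a_2)\ne(0,0).
\]
By \eqref{fasym} and \eqref{parab}, for $i=1,2$ there are constants $C_i>0$ such that
\begin{gather*}
\int f^{(i)}(u)\psi\,dz=C_iH^{2(n-i+p)+1}(I_i+o(1)),\\
I_i=\int_{-1}^1(1-t^2)^{n-i}t^{2p-2}(a_1t^2+a_2)\,dt .
\end{gather*}
By \eqref{vert}, $I_1=0$. Hence $a_1t^2+a_2=a_1(t^2-t_0^2)$ with $a_1\ne0$ and $t_0\in(0,1)$, and
\[
I_2=I_2-\frac{I_1}{1-t_0^2}=\frac{a_1}{1-t_0^2}\int_{-1}^1(1-t^2)^{n-2}t^{2p-2}(t^2-t_0^2)^2dt\ne0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{meager}
In each coordinate neighborhood, the set of $j\in\mathcal P$ for which some zero of $F$ admits an even solution $\psi\ne0$ of \eqref{vert} is meager.
\end{lemma}

\begin{proof}
Write $y=(u,c,M,\psi)$, with $\psi\in C(\bar N)$. By separability, it suffices to show that the solutions near a given solution $(y_0,j_0)$ project to a nowhere dense set of $j$. By Lemma \ref{edge}, there is a compact interval $I_0$ in the interior of $I$ on which $\Theta\ne0$. All solutions nearby are zeros of the $C^1$ map
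\[
\mathcal G(y,j)=\Big(F,\ \psi-U_{f'(u)\psi},\ \int f'(u)\psi\,dz\,\Big|_{I_0}\Big).
\]
The derivative in $y$ of its first two entries is Fredholm. So $\mathcal G_y$, taken at $(y_0,j_0)$, has closed range and a kernel of finite dimension $d$.

\emph{Step 1.} Let $\mathcal P_0$ be the space of smooth $\delta j$ supported in $m_0(I_0)/M^l$ for which the resulting variation $\delta W$ of $W$ is supported in $I_0$. The last requirement is one linear condition, so $\dim\mathcal P_0=\infty$. The map $\delta j\mapsto\delta W$ is injective on $\mathcal P_0$. Suppose that $\mathcal G_y(h,\delta c,\delta M,\chi)+\mathcal G_j\delta j=0$ with $\delta j\in\mathcal P_0$. Then
\begin{align*}
h+\delta W&=U_{qh}-\int_r^\infty J_m\,m_{qh}\,r'^{-3}dr'-\delta M\,w-\delta c,\qquad\chi=U_{q\chi+f''(u)\psi h},\\
\Theta\,\delta W&=\int\big(f''(u)\psi\,(h+\delta W)+q\chi\big)dz\quad\text{on }I_0 .
\end{align*}
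Give the space of solutions $(h,\delta c,\delta M,\chi,\delta W)$ the supremum norm. On its unit ball, the first line and Lemma \ref{smooth} bound $h+\delta W$ and $\chi$ in $C^1$. So they range over precompact subsets of $C(\bar N)$. By the second line the same is true of $\delta W$, and hence of $h$. Thus the space of solutions has finite dimension. We can therefore choose $\varphi_0,\dots,\varphi_d\in\mathcal P_0$ such that the $\mathcal G_j\varphi_i$ are linearly independent modulo the range of $\mathcal G_y$.

\emph{Step 2.} Let $\Lambda$ be a bounded linear map from the space of $y$ to $\R^d$ which is injective on $\ker\mathcal G_y$. The map $(\delta y,t)\mapsto(\mathcal G_y\delta y+\sum t_i\mathcal G_j\varphi_i,\Lambda\delta y)$ is injective with closed range, so it is bounded below. As $\mathcal G$ is $C^1$, any two zeros $(y,j)$, $(\tilde y,\tilde j)$ in a small closed ball around $(y_0,j_0)$ satisfy
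\[
\|y-\tilde y\|+|t|\le C\Big(|\Lambda(y-\tilde y)|+\big\|j-\tilde j-\textstyle\sum t_i\varphi_i\big\|\Big)\qquad\text{for all }t\in\R^{d+1}.
\]
Let $\mathcal E\subset\mathcal P$ be the projection of these zeros. Taking $t=0$ shows that $\mathcal E$ is closed. Taking $j-\tilde j=\sum t_i\varphi_i$ shows that $\mathcal E$ meets each translate of $\operatorname{span}\{\varphi_i\}\cong\R^{d+1}$ in a Lipschitz image of a subset of $\R^d$. Hence $\mathcal E$ has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The pairs $(\rho_0,j)$ with $j\in\mathcal J$ and $\rho_0\in\mathcal S_j$ form a separable metric space, so countably many coordinate neighborhoods cover them. Fix one. The zeros at which the full derivative of $F$ is onto form a separable $C^2$ Banach manifold. Its projection to $\mathcal P$ is a $C^2$ Fredholm map of index one, whose critical points are the singular stars on this manifold. By the Sard-Smale theorem \cite{Smale}, the critical values of such a map form a meager set. The remaining zeros project to a meager set by Lemma \ref{meager}.

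The restriction map $\mathcal J\to\mathcal P$ is continuous and open, so preimages of meager sets are meager. Hence, for a residual set of $j\in\mathcal J$, every star in $\mathcal S_j$ is nonsingular. Proposition \ref{local} completes the proof.
\end{proof}

\begin{remark}
At $j=0$, every spherical star is nonsingular. Indeed, an even $\sigma\in\ker L$ is radial by \cite[Theorem 1.2]{LZ}. If it has zero mass, then $U_\sigma$ vanishes outside the star, and hence everywhere by ODE uniqueness. Surjectivity is an open condition. So Proposition \ref{local} applies to $\ep j$ for \emph{every} $j\in\mathcal J$ and small $\ep$, near any compact arc of spherical stars. In \cite[Theorem 3.5]{LW} the arc has to end before the first critical point of the mass-radius ratio.
\end{remark}

\section{Failure of TPP for thin rings}

The cross-section of a thin ring of radius $a$ is close to a planar star of mass $\lambda=M/2\pi a$. Planar stars lose stability at a maximum $\lambda_*$ of their mass. The radius $a$ grows with the mean of $j^2$, so $\lambda$ need not increase with $M$. We will choose $j$ so that $\lambda$, as a function of $M$, has a maximum equal to $\lambda_*$.

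\subsection{Planar stars}

For $y=(y_1,y_2)\in\R^2$ put $s=|y|$ and $U^\circ_\sigma=-2\log|y|*\sigma$. All functions are even in $y_2$. For $\mu>0$, let $u_\mu(s)$ solve
\begin{equation}\label{ode}
u'=-2m/s,\qquad m'=2\pi sf(u),\qquad u(0)=\mu,\quad m(0)=0 .
\end{equation}
It vanishes at a finite radius $R_\mu$. Put $\rho_\mu=f(u_\mu)$, $q=f'(u_\mu)$ and $\lambda(\mu)=m(R_\mu)$. The function $u_\mu-U^\circ_{\rho_\mu}$ is constant. For $\sigma$ with zero integral, let $\K^\circ_\mu(\sigma)=\int(\sigma^2/q-\sigma U^\circ_\sigma)\,dy$.

On the Fourier mode $\cos i\theta$, $i\ge1$, the operator $\sqrt q\,U^\circ\sqrt q$ has the positive kernel $\frac{2\pi}i\sqrt{q(s)q(s')}\,(\min(s,s')/\max(s,s'))^i$. For $i=1$ it fixes the positive function $-\sqrt q\,u_\mu'$. By the Perron-Frobenius theorem, $1$ is then its largest eigenvalue and is simple. For $i\ge2$ its norm is at most $1/i$. Therefore
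\begin{equation}\label{nonrad}
\K_\mu^\circ\ge0\text{ on functions without radial part, with kernel }\R\,\p_1\rho_\mu .
\end{equation}

\begin{lemma}\label{planar}
There are a smooth bijection $f$ of $(0,\infty)$, with $f'>0$ and $f(u)=u^{3/2}$ for small $u$, and a number $\mu_*$ with $\lambda'(\mu_*)=0>\lambda''(\mu_*)$, such that:

i) for $\mu<\mu_*$, $\K_\mu^\circ\ge0$ with kernel $\R\,\p_1\rho_\mu$;

ii) for $\mu$ slightly larger than $\mu_*$, $\K^\circ_\mu$ takes negative values.
\end{lemma}

\begin{proof}
\emph{Step 1: radial perturbations.} Let $\sigma$ be radial with zero integral, and $\eta(s)=\int_{|y|<s}\sigma\,dy$. Then
\begin{equation}\label{radform}
\K_\mu^\circ(\sigma)=\int_0^{R_\mu}\Big(\frac{\eta'^2}{2\pi sq}-\frac{2\eta^2}s\Big)ds .
\end{equation}
The functions $h=\p_\mu u_\mu$ and $\eta_0=\p_\mu m$ satisfy $\eta_0'=2\pi sqh$ and $h'=-2\eta_0/s$. Also $\eta_0\approx s^2$ near $0$, and $\eta_0(R_\mu)=\lambda'(\mu)$.

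If $\eta_0>0$ on $(0,R_\mu]$, then \eqref{radform} equals $\int\eta_0^2\,((\eta/\eta_0)')^2(2\pi sq)^{-1}ds$. Indeed, the integrands differ by $(h\eta^2/\eta_0)'$, and $\eta=o(s)$ at $0$. So the form is positive definite. If $\eta_0(s_0)=0$ with $0<s_0<R_\mu$, then $\eta_0\mathbf 1_{s<s_0}$ annihilates the form. It is not in the kernel, since its pairing with $\eta$ is $h(s_0)\eta(s_0)$ and $h(s_0)\neq0$. So the form takes negative values.

For small $\mu$, scaling gives $m(s;\mu)=\mu\,m_1(\mu^{1/4}s)$ with a fixed increasing $m_1$. Hence $\eta_0>0$ on $(0,R_\mu]$. An interior double zero of $\eta_0$ is impossible, so this positivity persists up to the first zero $\mu_*$ of $\lambda'$. With \eqref{nonrad}, this gives i), and it gives ii) if the zero is simple. Moreover, if \eqref{radform} takes a negative value at some $\mu_1$, then $\mu_*$ exists and $\mu_*\le\mu_1$.

\emph{Step 2: an unstable star.} Start from the star with $f=u^{3/2}$ and $\mu=1$. Let $s_1>0$ be small. Replace its density in $s<R_1/2$ by a smooth radial function of the same mass, with $\rho'<0$ for $s>0$ and $\rho''(0)<0$, such that
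\[
\rho\le2s_1/s\ \text{ on }(0,s_1],\qquad\rho=2s_1/s\ \text{ on }[e^{-4}s_1,s_1].
\]
This is possible because the mass added near the center is $O(s_1^2)$ and can be removed near $s=R_1/4$. Define $u$ by $u'=-2m/s$ and $u(R_1)=0$. Define $f$ by $f(u(s))=\rho(s)$, and extend it beyond $\mu_1=u(0)$. Then $f$ has the required properties. On $[e^{-4}s_1,s_1]$ we have $m\le4\pi s_1s$, so $4\pi q=4\pi\rho'/u'\ge s^{-2}$. For $\eta$ supported there and $t=\log s$, \eqref{radform} is at most $2\int(\eta_t^2-\eta^2)\,dt$. The interval in $t$ has length $4>\pi$, so this takes negative values.

\emph{Step 3: a simple zero.} Let $f=u^{3/2}$ on $[0,\mu_0]$. Replace $f$ by $f+\ep\varphi$, where $\varphi\ge0$ is smooth, has integral one, and is compactly supported in $(0,\delta)$ with $\delta<\mu_0$. For small $\ep$, the first zero of $\lambda'$ still lies in $[\mu_0,\mu_1]$.

With $u$ as independent variable and $S=\pi s^2$, \eqref{ode} becomes
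\[
dm/du=-S(f+\ep\varphi)/m,\qquad dS/du=-S/m .
\]
So $\lambda$ and $S_0=\pi R_\mu^2$ are smooth in $(\mu,\ep)$. Also $(\lambda',S_0')\ne(0,0)$, since otherwise ODE uniqueness would give $h\equiv0$. At $\ep=0$, variation of constants gives $\p_\ep\lambda=\int g(u,\mu)\varphi(u)\,du$, where $g$ and $\p_\mu g$ are continuous up to $u=0$ and $g(0,\mu)=S_0/\lambda$. Hence, as $\delta\to0$, $\p_\ep\lambda'\to(S_0/\lambda)'$ uniformly on $[\mu_0,\mu_1]$. The limit does not vanish at the zeros of $\lambda'$. So, for a small fixed $\delta$, zero is a regular value of $(\mu,\ep)\mapsto\lambda'$ for $\mu\in[\mu_0,\mu_1]$ and small $\ep$. By Sard's theorem, all zeros of $\lambda'$ in $[\mu_0,\mu_1]$ are simple for almost every small $\ep$.
\end{proof}

We fix this $f$ and put $\lambda_*=\lambda(\mu_*)$. The corresponding pressure is $P(\rho)=\int_0^{f^{-1}(\rho)}f(u)\,du$, which has the properties stated in Theorem \ref{T3}.

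\subsection{Construction of the rings}

Let $A$ be a large parameter and let $\tau$ be close to $1$. Define
\[
G_0(m)=m^3e^{(m-1)^2},\qquad j(m)^2=J(m)=\frac{\tau A^2\log A}{4\pi^2\lambda_*}\,G_0'(m/A).
\]
Here $G_0'=m^2(2m^2-2m+3)e^{(m-1)^2}$. Its logarithmic derivative is
\[
\frac2m+2m-2+\frac{4m-2}{2m^2-2m+3}\ge2-\frac45 .
\]
So $j$ is smooth and belongs to $\mathcal J$.

We look for a ring of radius $a=\alpha A$, with $\alpha$ close to $1/(2\pi\lambda_*)$. Write $(r,z)=(a+y_1,y_2)$, where $y$ lies in a closed disc $B$ of radius $R_{\mu_*}+1$. A density $\rho$ on $B$ has the potential $U(y)=\int\Gamma(y,y')\rho(y')\,dy'$, where
\[
\Gamma=\frac{4r'}{\sqrt{|y-y'|^2+4rr'}}\,\mathsf K(\mathsf k),\qquad1-\mathsf k^2=\frac{|y-y'|^2}{|y-y'|^2+4rr'},
\]
and $\mathsf K$ is the complete elliptic integral of the first kind. Near $\mathsf k=1$ we have $\mathsf K=-\mathsf a\log(1-\mathsf k^2)+\mathsf b$, where $\mathsf a,\mathsf b$ are analytic in $1-\mathsf k^2$ with values $\frac12$ and $\log4$ at $0$. Hence
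\begin{equation}\label{Gam}
\Gamma=\Big(2+\frac{y_1'-y_1}a+\frac{\Gamma_1}{a^2}\Big)\log\frac a{|y-y'|}+2\log8+\frac{\Gamma_2}a,
\end{equation}
with $\Gamma_1,\Gamma_2$ smooth in $(1/a,y,y')$. In particular,
\begin{equation}\label{dGam}
\nabla_y\Gamma=-2\frac{y-y'}{|y-y'|^2}-\frac{\log a}a\,\mathbf e_1+O\Big(\frac1{a|y-y'|}\Big),
\end{equation}
and the bound on the remainder is preserved by powers of $a\p_a$.

For $u\in C^1(B)$ close to $u_{\mu_*}$, let $\rho=f(u)$ and
\[
\zeta=\int_a^r\frac{J(m_\rho(r'))}{r'^3}dr',\qquad\frac{m_\rho(r)}A=2\pi\int_{y_1'<y_1}\rho(y')\Big(\alpha+\frac{y_1'}A\Big)dy' .
\]
Then $\|\zeta\|_{C^1}=O(A^{-1}\log A)$. We first solve, for $(u,\nu)\in C^1(B)\times\R$,
\begin{equation}\label{ring}
u-\mu-\big(U-U(0)\big)-\zeta-\nu y_1=0,\qquad\int y_1\rho\,dy=0 .
\end{equation}
A solution with $\nu=0$ is a regular toroidal star in $\mathcal S_j$.

The proof of Lemma \ref{smooth} applies in the plane, with $|y-y'|^{-1}$ in place of $|x-y|^{-2}$. Together with \eqref{dGam}, it shows that the left sides of \eqref{ring} are $C^2$ in $(u,\nu,\mu,\alpha,\tau)$. As $A\to\infty$, they converge in $C^2$ to the same expressions with $U^\circ_\rho$ in place of $U$ and with $\zeta=0$. The limit problem has the solution $(u_\mu,0)$. Its linearization in $(u,\nu)$ is Fredholm of index zero, and an element of the kernel satisfies
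\[
h-U^\circ_{qh}+U^\circ_{qh}(0)=\delta\nu\,y_1,\qquad\int y_1qh\,dy=0 .
\]
Integrating against $\p_1\rho_\mu=q\,\p_1u_\mu$ gives $\lambda\,\delta\nu=0$. The radial part of $h$ then solves a regular linear ODE with $h(0)=0$, so it vanishes. By \eqref{nonrad}, $h$ is a multiple of $\p_1u_\mu$, and the constraint gives $h=0$.

By the implicit function theorem, for large $A$, \eqref{ring} has a solution $(u,\nu)$ which is a $C^2$ function of $(\mu,\alpha,\tau)$ on a neighborhood independent of $A$. It converges to $(u_\mu,0)$ in $C^2$ with respect to these parameters. Put $\bar\lambda=\int\rho\,dy$, so that $\bar\lambda\to\lambda(\mu)$ in $C^2$. The total mass is $M=2\pi a\bar\lambda$. We use $\hat M=M/A=2\pi\alpha\bar\lambda$ as a parameter in place of $\alpha$.

To find $\nu$, apply $\p_1$ to \eqref{ring} and integrate against $\rho\,dy$. We have $\int\rho\,\p_1u\,dy=0$, and the first term of \eqref{dGam} drops out by antisymmetry. Therefore
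\begin{equation}\label{force}
\nu\bar\lambda=\frac{\log A}a\bar\lambda^2-\int\frac{\rho J}{r^3}dy+O(A^{-1}).
\end{equation}
Moreover,
\[
\int\frac{\rho J}{r^3}dy=\frac1{2\pi a^4}\int_0^MJ\,dm+O(A^{-1})=\frac{\log A}a\,\frac{\tau\bar\lambda^3}{\lambda_*}e^{(\hat M-1)^2}+O(A^{-1}).
\]
The error bounds also hold for two derivatives in the parameters. Hence, as $A\to\infty$,
\begin{equation}\label{Xi}
\Xi(\mu,\hat M,\tau):=\frac{a\nu}{\bar\lambda\log A}\longrightarrow1-\tau\frac{\lambda(\mu)}{\lambda_*}e^{(\hat M-1)^2}\qquad\text{in }C^2 .
\end{equation}

For each $\tau$, the limit has a nondegenerate saddle at $(\mu,\hat M)=(\mu_*,1)$, with critical value $1-\tau$. So, for large $A$, $\Xi$ has a nearby saddle which depends continuously on $\tau$. By the intermediate value theorem, its critical value is zero for some $\tau=\tau_A\to1$. We fix this $\tau$, and with it $j$.

On a small neighborhood of $(\mu_*,1)$ independent of $A$, the Hessian of $\Xi$ is as close as we wish to $\operatorname{diag}(|\lambda''(\mu_*)|/\lambda_*,-2)$. There the zero set of $\Xi$ consists of two $C^1$ arcs crossing at the saddle, with slopes close to $\pm(|\lambda''(\mu_*)|/2\lambda_*)^{1/2}$. We take the arc with positive slope. It is a $C^1$ family in $\mathcal S_j$, parametrized by $\mu\in[\mu_*-\delta,\mu_*+\delta]$, with
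\[
dM/d\mu>0 .
\]
Here $\delta>0$ is small and independent of $A$.

\subsection{Change of stability}

\begin{proof}[Proof of Theorem \ref{T3}]
It remains to find $n^u$ at the two ends of the arc. Give $\M_{ev}$ the inner product $(\sigma,\tilde\sigma)=\frac1{2\pi a}\int\sigma\tilde\sigma q^{-1}dx$. Let $\hat K$ be the self-adjoint operator of the form $\frac1{2\pi a}\K$. We identify $\sigma$ with $\phi\in L^2(B)$ by $\sigma=\sqrt{qa/r}\,\phi$.

The constant $2\log8a$ in \eqref{Gam} does not contribute to the form, because $\sigma$ has zero mass. The rotational term is
\[
\frac1{2\pi a}\int\frac{J'(m_0)\,m_\sigma^2}{r^3}dr=O(A^{-1}\log A)\|\phi\|_{L^2}^2,
\]
since $J'=O(A\log A)$ and $|m_\sigma|\lesssim A\|\phi\|_{L^2}$. Hence $\hat K$ converges in norm to the operator of $\K_\mu^\circ$, and so do the projections onto the zero mass subspaces. By Lemma \ref{planar} ii) and Theorem \ref{T1}, the star with $\mu=\mu_*+\delta$ is unstable for large $A$.

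Now let $\mu=\mu_*-\delta$. By Lemma \ref{planar} i), the spectrum of $\hat K$ lies above some $\delta_1>0$ independent of $A$, except for one eigenvalue which tends to zero. This eigenvalue comes from the radial translation of the cross-section, and we show that it is positive.

Since $\lambda'(\mu)\ne0$, \eqref{Xi} allows us to continue this star in $\tau$ at fixed $M$. Along the continuation $\p_\tau u$ is bounded, $\p_\tau\bar\lambda=-\bar\lambda(1+o(1))$, and so $\p_\tau a=a(1+o(1))$. The derivative $\sigma$ of the density with respect to $\tau$, at fixed $(r,z)$, thus belongs to $\M_{ev}$ and satisfies
\[
\sigma=-a\big(\p_1\rho+o(1)\big)\quad\text{uniformly on }B .
\]
Differentiating \eqref{bern} gives $K\sigma=\zeta/\tau+\text{const}$. Therefore $\|\hat K\sigma\|\lesssim\|\zeta\|_\infty\to0$. On the other hand, integrating by parts and using \eqref{force} with $\nu=0$,
\[
(\hat K\sigma,\sigma)=\frac1\tau\int\zeta\sigma\frac ra\,dy=a\int\frac{\rho J}{r^3}dy+o(\log A)=\big(\lambda(\mu)^2+o(1)\big)\log A .
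\]
If the small eigenvalue were not positive, the spectral theorem would give $(\hat K\sigma,\sigma)\le\delta_1^{-1}\|\hat K\sigma\|^2\to0$, a contradiction. So $\K>0$ on $\M_{ev}$, and the star is stable by Theorem \ref{T1}.
\end{proof}

\end{document}
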